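\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\huge\bf Neutrino Factories: Physics\\[2mm] with an Uncalibrated Detector}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript

\vspace{0.6cm}
{\bf Abstract}
\end{center}

\noindent
Forecasts for neutrino factories rely on models of the neutrino cross sections, the energy reconstruction and the backgrounds. We show that muon polarization makes these models unnecessary. Let the responses of a detector to all six neutrino species be unknown functions of energy, required only to distinguish the flavors statistically. Near and far counting rates, taken with both muon signs, two polarizations and a scan of the muon energy, then determine the mixing matrix, the mass splittings, the mass ordering and the CP phase $\delta$. The matter profile may also be unknown. With a single polarization the statement is false. We construct a test that is valid for every detector at every exposure. With $N$ muon decays and polarizations $\pm h$ it resolves $\delta$ at order $1/(h\sqrt N)$, and we show that this scaling cannot in general be improved. The results are analytic and assume ideal muon decay spectra.

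\section{Prologue: Polarized muon beams}

The case for a neutrino factory set out by Geer~\cite{geer00} is that wrong-sign muon rates can determine $\theta_{13}$, the pattern of neutrino masses and the phase $\delta$. The argument needs a detector that identifies the muon charge and whose efficiencies and backgrounds are known. The same article lists muon polarization among the assets of the machine, but notes that no compelling use for it had been established.

Polarization changes the ratio of the two flavors in the beam, and can switch off the forward $\nu_e$ flux altogether~\cite{geer98,blondel}. It has been studied as a way to increase the signal or reduce the right-sign background~\cite{cervera,hs,kss}. Here we give it a different role. It allows the experiment to dispense with a model of its own detector.

\section{Why avoid a detector model?}

Now that $\theta_{13}$ is known to be large, the task of a neutrino factory is precision. Huber and Schwetz~\cite{hs} showed that modest charge separation is enough, provided that it is known and the energy resolution is good. Kitano, Sato and Sugama~\cite{kss} found that a polarized beam can test T violation with no charge identification, using given cross sections and statistical errors only. Denton and Gehrlein~\cite{dg} forecast errors on $\delta$ of about $3^\circ$--$11^\circ$ in combination with DUNE and Hyper-Kamiokande. They use modelled spectra, with normalization errors of 2.5\% on the signals, 10\% on neutral currents and 20\% on $\tau$ events. The danger in any such model is that an energy-dependent error in it may bias $\delta$~\cite{dolan,nuscope}.

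The closest earlier approach to removing the model is the PRISM method~\cite{prism}. Near detector data taken in different fluxes are combined linearly to imitate the oscillated far flux. We borrow this idea, which has also been considered for stored muon beams. It leaves two problems. Each muon beam contains two species whose responses must be separated. Worse, the near detector sees no $\nu_\tau$, although $\nu_\tau$ can dominate the far beam and contaminate other samples~\cite{tau}. We solve both problems exactly. Table~1 compares the inputs.

\begin{table}[h]
\centering\small
\caption{Inputs needed to determine $\delta$ and the mass ordering.}
\medskip
\begin{tabular}{l|ccc}
\hline\hline
 & Ref.~\cite{geer00} & Ref.~\cite{dg} & Result 1 below\\
\hline
Charge identification & required & known, may be zero & unknown\\
Energy response & modelled & modelled & unknown\\
Cross sections & modelled & modelled & unknown\\
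Backgrounds & modelled & modelled & unknown\\
Matter density & modelled & constant, $\pm2\%$ & unknown profile\\
\hline
Muon energy & fixed & fixed & scanned\\
Polarization reversal & no & no & yes\\
\hline\hline
\end{tabular}
\end{table}

\section{Beams, detectors and oscillations}

Let $W$ be the stored muon energy and $E$ the neutrino energy. Let $h$ be the longitudinal polarization for $\mu^-$, and minus that polarization for $\mu^+$. Put $p=(1+h)/2$ and $q=(1-h)/2$. With $x=E/W$, the forward spectra are $12x^2(1-x)(1+h)$ and $2x^2[(3-2x)+h(1-2x)]$ for the electron and muon flavors~\cite{geer98}. The fluxes per decay at a distance $L$ are therefore, for $E<W$,
\begin{equation}
\phi_e=\frac{E^2\;24p(W-E)}{\pi m_\mu^2L^2W^2}\;,\qquad
\phi_\mu=\frac{E^2\,[\,8p(W-E)+4qW\,]}{\pi m_\mu^2L^2W^2}\;.
\label{flux}
\end{equation}

The detector sorts events into finitely many classes $y$, by any rule whatever. The \emph{response} $R_\beta(E)$ is a vector with one entry per class. The entry is the number of events per unit $\nu_\beta$ fluence, multiplied by $E^2/(\pi m_\mu^2L^2)$. It includes all charged and neutral current processes, nuclear effects, efficiencies and misidentifications. Bars denote antineutrinos. We assume the following.

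\begin{description}
\item[(i)] The six responses are bounded, measurable and non-negative, and vanish below some $E_0>0$. A cut on visible energy provides such a threshold. They are otherwise unknown and unrelated.
\item[(ii)] The near detector sees the unoscillated beam. Its response is a known constant $\Gamma$ times the far response. Beam-unrelated backgrounds are negligible.
\item[(iii)] There are three neutrinos. The mixing matrix $U$ has no zero entry, $|U_{e1}|>|U_{e2}|$, and $\min(|\Delta m^2_{31}|,|\Delta m^2_{32}|)>3\Delta m^2_{21}>0$. The matter potential $V$ is any integrable function along the baseline.
\end{description}

Assumption (iii) covers both orderings, both octants and every $\delta$. We write $\theta$ for the set $(U,\Delta m^2_{ij},V)$. With $z=1/2E$ and $\ell$ the distance travelled, the evolution matrix obeys
\begin{equation}
i\,\frac{dS}{d\ell}=\left[z\,U\,{\rm diag}(m_k^2)\,U^\dagger+V(\ell)\,{\rm diag}(1,0,0)\right]S\;,
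\end{equation}
and $P_{\alpha\beta}=|S_{\beta\alpha}(L)|^2$. The Dyson series shows that $S$ is entire in $z$, so the probabilities are analytic for real $z$. A neutrino born as $\nu_\alpha$ has the far response
\begin{equation}
F_\alpha=\sum_\beta P_{\alpha\beta}R_\beta\;,\qquad \alpha=e,\mu\;,
\end{equation}
and similarly for $\bar F_\alpha$.

A flavor-blind detector cannot see oscillations, so some condition on the true detector is needed. We call it \emph{flavor sensitive} if $R_e-R_\tau$ and $R_\mu-R_\tau$ are linearly independent on a set of energies of positive measure in the window $[E_0,W_0]$. Here $W_0$ is the highest muon energy. Two impure classes, one enriched in electrons and one in muons, will normally do. Their purities need not be known.

\section{Which questions can be answered?}

Suppose that both muon signs are stored and that $W$ is scanned over the window.

\begin{description}
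\item[(Q1)] Do the counting rates determine the oscillation parameters?

{\bf Result 1.} \emph{With two distinct polarizations and a flavor sensitive detector, the expected near and far rates determine $U$ up to rephasing, $\Delta m^2_{21}$, and $\Delta m^2_{32}$ with its sign.}

\item[(Q2)] Is polarization really needed?

{\bf Result 2.} \emph{With one polarization, for example $h=0$, any $\theta'$ that satisfies the conditions of Section~7 reproduces all the rates exactly after a change of the $\tau$ responses alone. If these responses are bounded away from zero and the window lies around the first oscillation maximum, such $\theta'$ fill a neighborhood of the true $\theta$.}

\item[(Q3)] What can be done with $N$ muon decays?

{\bf Result 3.} \emph{With polarizations $\pm h$, every hypothesis $\theta'$ has a test whose false rejection probability is at most a chosen $\alpha$, for all detectors and all $N$. For a flavor sensitive detector, wrong mixings or splittings survive the test with a probability that falls exponentially in $N$. With the other parameters fixed, phases differing by a small $\Delta\delta$ can be separated with $N=O[(h\Delta\delta)^{-2}]$. For the detectors specified in Section~8, no method achieves a smaller order.}
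\end{description}

The next four sections prove these statements.

\section{Separating the two beams}

By Eq.~(\ref{flux}), the far rate per decay with $\mu^\pm$ stored is
\begin{equation}
n^\pm_h(W)=\frac{p\,B^\pm(W)+q\,W A^\pm(W)}{W^2}\;,
\label{rate}
\end{equation}
where
\begin{equation}
A^+=4\int_{E_0}^W\bar F_\mu\,dE\;,\qquad
B^+=\int_{E_0}^W(W-E)\,(24F_e+8\bar F_\mu)\,dE\;.
\end{equation}
For $A^-$ and $B^-$, exchange barred and unbarred quantities. The near rates, divided by $\Gamma$, obey the same equations with $F$ replaced by $R$.

Two polarizations give two equations for $B$ and $WA$, with determinant $(h_1-h_2)/2\neq0$. For the pair $\pm h$,
\begin{equation}
B=\frac{W^2}{h}\,(p\,n_h-q\,n_{-h})\;,\qquad
A=\frac{W}{h}\,(p\,n_{-h}-q\,n_h)\;.
\label{AB}
\end{equation}
Differentiating gives, at almost every energy,
\begin{equation}
4F_\mu=\partial_WA^-\;,\qquad 24F_e=\partial_W^2B^+-2\,\partial_WA^+\;.
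\label{inv}
\end{equation}
The far rates thus determine $F_e$ and $F_\mu$ as functions of the \emph{true} neutrino energy. The near rates determine $R_e$ and $R_\mu$ in the same way.

Noisy data never have to be differentiated. If $f$ is twice continuously differentiable and $f(W_0)=0$, integration by parts over the window gives
\begin{align}
4\int fF_\mu\,dE&=-\int(\partial_Wf)\,A^-\,dW\;,\label{wmu}\\
24\int fF_e\,dE&=-\partial_Wf(W_0)\,B^+(W_0)
+\int\left[(\partial_W^2f)\,B^++2(\partial_Wf)\,A^+\right]dW\;.\label{we}
\end{align}
Any smooth pure $\nu_e$ or $\nu_\mu$ spectrum that vanishes at $W_0$ can therefore be synthesized exactly, with bounded weights.

\section{Determining the mixing matrix and the mass pattern}

\subsection*{Eliminating the $\tau$ response}

Suppose that $(\theta',R')$ gives the same rates as the true $(\theta,R)$. By Section~5 the two share $R_e$, $R_\mu$, $F_e$ and $F_\mu$. Define
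\begin{equation}
d_\beta=P'_{\mu\tau}\,(P_{e\beta}-P'_{e\beta})-P'_{e\tau}\,(P_{\mu\beta}-P'_{\mu\beta})\;.
\label{d}
\end{equation}
Then
\begin{equation}
\sum_\beta d_\beta R_\beta=P'_{\mu\tau}F_e-P'_{e\tau}F_\mu
-\sum_{\beta=e,\mu}\left(P'_{\mu\tau}P'_{e\beta}-P'_{e\tau}P'_{\mu\beta}\right)R_\beta\;,
\label{null}
\end{equation}
because the $\beta=\tau$ term of the last sum is identically zero. The right side contains only measured functions and $P'$. It may therefore be evaluated with $(\theta',R')$, and then it vanishes. Physically, we have combined the two beams so that no $\nu_\tau$ arrives if $\theta'$ is correct. What does arrive has been measured in the near detector.

Unitarity gives $\sum_\beta d_\beta=0$, so
$$d_e(R_e-R_\tau)+d_\mu(R_\mu-R_\tau)=0\;.$$
Flavor sensitivity forces all the $d_\beta$ to vanish on a set of positive measure, and hence, by analyticity, for all real $z$. In particular $d_\tau=0$ reads
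\begin{equation}
P_{e\tau}P'_{\mu\tau}=P'_{e\tau}P_{\mu\tau}\;.
\label{ratio}
\end{equation}
It remains to show that the ratio $r=P_{e\tau}/P_{\mu\tau}$ fixes the parameters.

\subsection*{Removing the matter profile}

Let $z\to+\infty$. In the interaction picture of the mass basis the Hamiltonian has entries
$$V(\ell)\,U^*_{ej}U_{ek}\,e^{iz(m_j^2-m_k^2)\ell}\;.$$
Remove its diagonal part by a phase rotation. This leaves $i\,dZ/d\ell=MZ$, with $M$ off-diagonal, $Z$ unitary and $Z(0)=1$. By the Riemann--Lebesgue lemma $\int_0^\ell M\to0$ uniformly in $\ell$. One integration by parts gives
$$\|Z(L)-1\|\le\Big(1+\int_0^L\|M\|\Big)\,\sup_\ell\Big\|\int_0^\ell M\Big\|\;\to\;0\;.$$
Hence $S_{\tau\alpha}-G_\alpha\to0$, where
\begin{equation}
G_\alpha(z)=\sum_k g^\alpha_k\,e^{-im_k^2Lz}\;,\qquad
g^\alpha_k=U_{\tau k}U^*_{\alpha k}\,e^{-i|U_{ek}|^2\Phi}\;,\qquad \Phi=\int_0^LV\,d\ell\;.
\end{equation}
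By Eq.~(\ref{ratio}), $|G_e|^2|G'_\mu|^2-|G'_e|^2|G_\mu|^2$ tends to zero. It is a finite sum of exponentials with real frequencies, and the mean square of such a sum is the sum of the squared moduli of its coefficients. It therefore vanishes identically. The two parameter sets share the function $r_\infty=|G_e|^2/|G_\mu|^2$, and so share its meromorphic continuation in $z$.

\subsection*{Reading off the parameters}

Of $\nu_1$ and $\nu_2$, let $a$ be the state farther in mass from $\nu_3$ and $b$ the nearer one. Thus $a=1$ for the normal ordering and $a=2$ for the inverted ordering. Let $C^\alpha_k=g^\alpha_k$ in the first case and $C^\alpha_k=g^{\alpha*}_k$ in the second. Put
$$\omega=\Delta m^2_{21}L\;,\quad \Omega=|m_3^2-m_b^2|L>3\omega\;,\quad
\xi=e^{-i\omega z}\;,\quad \zeta=e^{-i\Omega z}\;.$$
For either ordering,
\begin{equation}
|G_\alpha|^2=\frac{C^\alpha_aC^{\alpha*}_3}{\xi\zeta}\,
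(1+s_\alpha\xi+t_\alpha\xi\zeta)\,(1+u_\alpha\zeta+v_\alpha\xi\zeta)\;,
\end{equation}
with $s=C_b/C_a$, $t=C_3/C_a$, $u=(C_b/C_3)^*$ and $v=(C_a/C_3)^*$. None of these is zero. Also $s_e\ne s_\mu$, since equality would make the minor $U_{eb}U_{\mu a}-U_{ea}U_{\mu b}$ vanish, and its modulus is $|U_{\tau3}|$. In the same way $U_{\tau a}\neq0$ gives $u_e\ne u_\mu$.

Now let $z\to-i\infty$, so that $\xi\to0$ and $\zeta=o(\xi^3)$. Then $r_\infty$ tends to
\begin{equation}
K=\frac{C^e_aC^{e*}_3}{C^\mu_aC^{\mu*}_3}=\frac{|C^e_a|^2\,t_e^*}{|C^\mu_a|^2\,t_\mu^*}\;,
\label{K}
\end{equation}
and
\begin{align}
\ln\frac{r_\infty}{K}={}&\ln\frac{1+s_e\xi}{1+s_\mu\xi}
+\zeta\,\Big[(u_e-u_\mu)+(t_e-t_\mu+v_e-v_\mu)\,\xi\nonumber\\
&-(s_et_e-s_\mu t_\mu)\,\xi^2+(s_e^2t_e-s_\mu^2t_\mu)\,\xi^3+o(\xi^3)\Big]\;.
\label{exp}
\end{align}
The parameters follow in four steps.

\begin{description}
\item[(a)] The leading terms are $(s_e-s_\mu)\xi-\frac12(s_e^2-s_\mu^2)\xi^2$. They fix $\omega$, $s_e$ and $s_\mu$.

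\item[(b)] Subtract the first logarithm, which is now known. The leading remainder $(u_e-u_\mu)\zeta$ fixes $\Omega$. The $\xi^2\zeta$ and $\xi^3\zeta$ terms give two linear equations for $t_e$ and $t_\mu$, with determinant $\pm s_es_\mu(s_e-s_\mu)\neq0$. Equation~(\ref{K}) then gives $|C^e_a/C^\mu_a|$. All products $C^\alpha_jC^{\alpha*}_k$, $\alpha=e,\mu$, are now known up to one common positive factor.

\item[(c)] Let $T_k=|U_{\tau k}|^2$. For $j\ne k$, orthogonality of the columns of $U$ gives
\begin{equation}
g^e_jg^{e*}_k+g^\mu_jg^{\mu*}_k=-T_jT_k\,e^{-i(|U_{ej}|^2-|U_{ek}|^2)\Phi}\;.
\label{orth}
\end{equation}
The moduli of these three sums fix the ratios of the $T_k$. The condition $\sum_kT_k=1$ then fixes the $T_k$ and the common factor. Hence $|U_{\alpha k}|^2=|C^\alpha_k|^2/T_k$ is known.

\item[(d)] The ordering is normal exactly when $|U_{ea}|>|U_{eb}|$. Knowing it, we convert $C$ back to $g$ and divide out the phases measured in Eq.~(\ref{orth}). This gives every $U_{\tau j}U^*_{\alpha j}U^*_{\tau k}U_{\alpha k}$. Choose the column phases so that $U_{\tau k}>0$. The other two rows are then fixed up to one phase each.
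\end{description}

The procedure uses only the function $r_\infty$, so it returns the same mixings and splittings for $\theta$ and $\theta'$. This proves Result~1. The continuation in $z$ serves only to exclude degenerate solutions. The measurement itself, described in Section~8, stays inside the window.

\section{Can we do without polarization?}

Fix one value of $h$, and let $\Lambda(E)>0$ be a bounded non-decreasing function that bounds every entry of the six true responses. For an alternative $\theta'$ define, over the window and over both neutrinos and antineutrinos,
$$P_*=\min P'_{\mu\tau}\;,\qquad r_*=\max\frac{P'_{e\tau}}{P'_{\mu\tau}}\;,\qquad
\eta=\max_{\alpha=e,\mu}\ \tfrac12\sum_\beta|P'_{\alpha\beta}-P_{\alpha\beta}|\;.$$
Suppose that $P_*>0$, that $3pr_*<1$, and that in every class
\begin{equation}
R_\tau\,,\ \bar R_\tau\ \ge\ \frac{1+3p}{(1-3pr_*)\,P_*}\;\eta\,\Lambda\;.
\label{hide}
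\end{equation}
We show that $\theta'$ fits the data exactly.

Leave the electron and muon responses unchanged, so that no near rate changes. Change the $\tau$ responses by $\Delta R_\tau$ and $\Delta\bar R_\tau$. In each class the far responses change by
\begin{equation}
\Delta F_\alpha=D_\alpha+P'_{\alpha\tau}\,\Delta R_\tau\;,\qquad
D_\alpha=\sum_\beta(P'_{\alpha\beta}-P_{\alpha\beta})R_\beta\;.
\end{equation}
In the norm $\|f\|=\sup|f|/\Lambda$ we have $\|D_\alpha\|\le\eta$, because the coefficients sum to zero and $0\le R_\beta\le\Lambda$. Introduce the average
\begin{equation}
\langle f\rangle(W)=\frac2q\,W^{-2/q}\int_{E_0}^WE^{2/q-1}f(E)\,dE\;,
\end{equation}
with $\langle f\rangle=f$ if $q=0$. Its weight is positive with total at most one, so $\|\langle f\rangle\|\le\|f\|$.

The $\mu^+$ rates are unchanged if
\begin{equation}
\Delta\bar F_\mu=-3p\,\langle\Delta F_e\rangle\;.
\label{cancel}
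\end{equation}
For $q=0$ this is immediate from Eq.~(\ref{rate}). For $q>0$, the change in $W^2n^+$ and its first derivative vanish at $E_0$. Its second derivative is
$$4qW\,\partial_W\Delta\bar F_\mu+8\,\Delta\bar F_\mu+24p\,\Delta F_e\;,$$
which vanishes because $W\partial_W\langle f\rangle=(2/q)(f-\langle f\rangle)$. The conjugate of Eq.~(\ref{cancel}) leaves the $\mu^-$ rates unchanged.

Take $\Delta F_\mu$ and $\Delta\bar F_\mu$ as the unknowns, and substitute $\Delta F_e=D_e+r'(\Delta F_\mu-D_\mu)$, where $r'=P'_{e\tau}/P'_{\mu\tau}$. Equation~(\ref{cancel}) and its conjugate become a fixed point problem with contraction constant $3pr_*<1$. It therefore has a solution. The larger of the two norms, $X$, obeys $X\le3p\,[(1+r_*)\eta+r_*X]$. Hence
\begin{equation}
\|\Delta R_\tau\|\,,\ \|\Delta\bar R_\tau\|\le\frac{X+\eta}{P_*}\le\frac{(1+3p)\,\eta}{(1-3pr_*)P_*}\;.
\label{size}
\end{equation}
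By Eq.~(\ref{hide}) the new responses are non-negative. Around the first oscillation maximum $P_*$ is of order one and $r_*$ is small, and $\eta\to0$ as $\theta'\to\theta$. This proves Result~2.

We conclude that, for such detectors, an unpolarized beam and a single far site leave an error on $\delta$ that no exposure removes. A perfect near detector does not help. Polarization is what replaces outside knowledge of the $\tau$ response.

\section{CP violation: an exact test}

\subsection*{The test}

Divide the $N$ decays among muon signs, polarizations $\pm h$ and energies according to a fixed run plan. For each sign and polarization, the plan has a finite share at $W_0$ and a scan whose density is bounded below. The events form a Poisson process.

Choose a class $y$ and a smooth function $\psi$ with $\psi(W_0)=0$. For the hypothesis $\theta'$ put
\begin{equation}
m=\int\psi\sum_\beta d_\beta R_{\beta,y}\,dE\;.
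\end{equation}
By Eqs.~(\ref{null}), (\ref{wmu}), (\ref{we}) and (\ref{AB}), $m$ is a linear combination of near and far rates. Its coefficients depend on $\theta'$ but not on the detector. Give each event of class $y$ a weight $w_i$, equal to the coefficient of its setting divided by the share (or density) of decays at that setting. Then $\sum_iw_i$ has mean $Nm$ and variance $Nv$, where $|w_i|\le w_{\max}=O(1/h)$ and $v=O(1/h^2)$.

For $|\lambda|\le1/(2w_{\max})$ define the positive quantity
\begin{equation}
Q=\prod_i(1+\lambda w_i)\;.
\end{equation}
Products of this kind are familiar from testing by betting~\cite{bet}. For a Poisson process of finite intensity $\nu$, the expectation of $\prod_i(1+f_i)$ is $\exp\int f\,d\nu$~\cite{kingman}. Hence ${\rm E}\,Q=e^{\lambda Nm}$. If $\theta'$ is true then $m=0$ for every detector, and Markov's inequality gives
\begin{equation}
\Pr(Q\ge1/\alpha)\le\alpha\;.
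\label{valid}
\end{equation}
No Gaussian approximation is involved.

For the power of the test, use $(1+x)^{-1}-1\le-x+2x^2$ for $x\ge-\frac12$ and apply the same argument to $1/Q$. For any $c>0$,
\begin{equation}
\Pr(Q<c)\le c\,\exp[-N(\lambda m-2\lambda^2v)]\;.
\label{power}
\end{equation}
If the mixings or splittings of $\theta'$ are wrong, Section~6 shows that $\sum_\beta d_\beta R_\beta$ is non-zero on a set of positive measure. Polynomials are dense, so $m\ne0$ for some $y$ and some $\psi=(W_0-E)E^j$. A small $\lambda$ of the right sign then makes Eq.~(\ref{power}) decay exponentially.

We need not know which choice works. Average $Q$ over all $y$, all $j$ and all $\lambda=\pm2^{-l}/w_{\max}$, $l\geq1$, with fixed positive weights summing to one. The average still obeys Eq.~(\ref{valid}), and it exceeds a fixed multiple of each term. The hypotheses that it does not reject form a confidence region with coverage at least $1-\alpha$. CP violation is established when this region contains no point with $\sin\delta=0$.

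\subsection*{The resolution in $\delta$}

Let $\theta$ and $\theta'$ differ only by a small $\Delta\delta$. We first check that $m$ can be made linear in $\Delta\delta$, at every $\delta$. By flavor sensitivity it is enough that $\partial_\delta r$ is not identically zero.

Suppose that it were. For any profile, the probabilities are trigonometric polynomials in $\delta$ of degree at most two~\cite{ykt}. The limit $z\to\infty$ of Section~6 may therefore be differentiated in $\delta$. It gives $\partial_\delta r_\infty=0$, and hence $\partial_\delta K=0$. But $K$ or its conjugate equals $U^*_{ea}U_{e3}/(U^*_{\mu a}U_{\mu3})$. In the standard parametrization this is a non-zero constant divided by
$$s_{12}c_{23}e^{i\delta}+c_{12}s_{23}s_{13}\quad(a=1)\;,\qquad
c_{12}c_{23}e^{i\delta}-s_{12}s_{23}s_{13}\quad(a=2)\;.$$
Its derivative never vanishes, a contradiction.

Thus $m$ is of order $\Delta\delta$ for a suitable $\psi$ and $y$. With $\lambda=m/(4v)$ the exponent in Eq.~(\ref{power}) is $Nm^2/(8v)$, and $N=O[(h\Delta\delta)^{-2}]$ decays suffice. (If this $\lambda$ exceeds the allowed range, the largest allowed value gives the same conclusion.)

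\subsection*{No method has a better scaling}

Let every entry of the six responses lie between $\kappa\Lambda$ and $\Lambda$, for some $\kappa>0$. Let the window satisfy $P_*>0$ and $3r_*/2<1$. Consider any run plan whose polarizations are at most $h\le\frac12$ in magnitude.

For small $\Delta\delta$ we have $\eta=O(\Delta\delta)$, and Section~7 supplies responses $R'$ for which $\theta'$ reproduces all near rates and all \emph{unpolarized} far rates. By Eq.~(\ref{size}) the far responses change by $O(\eta)\Lambda$. The fluxes are linear in the polarization and non-negative at $\pm1$. Their polarization-dependent parts are therefore at most $h$ times the unpolarized fluxes. Since $F_\alpha\ge\kappa\Lambda$, every far rate changes by a relative amount $O(h\eta/\kappa)$.

The Kullback--Leibler divergence between two Poisson processes is at most $\int(\Delta\nu)^2/\nu$, which here is $O(Nh^2\Delta\delta^2)$. By Pinsker's inequality, no test separates the two cases with fixed small error probabilities unless $Nh^2\Delta\delta^2$ exceeds a positive constant. This completes the proof of Result~3.

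\section{How large is the price?}

To see the size of the constants, take a window with $P_{\mu\tau}>0$ and choose $\psi=24(W_0-E)/P_{\mu\tau}$. With $g=(W_0-E)\,r$, the far part of $m$ is
\begin{equation}
B^+(W_0)-2\int A^+\,dW+6\int(\partial_Wg)\,A^-\,dW\;.
\end{equation}
This is one signal run at the top energy and two control scans. We neglect the near detector variance, which is suppressed by $1/\Gamma$.

If rates $n_s$ enter with coefficients $k_s$, the best division of the decays gives a standard deviation $\sigma=\sum_s|k_s|\sqrt{n_s/N}$. A poor division costs precision but does not affect validity. Insert Eq.~(\ref{AB}) and use the concavity of the square root with weights $p$ and $q$. With $c_\pm=(1\pm h^2)/2$ we obtain, for any detector,
\begin{align}
h\sqrt N\,\sigma\le{}&W_0\sqrt{c_+B^+(W_0)+c_-W_0A^+(W_0)}
+2\int\sqrt{c_-B^++c_+WA^+}\;dW\nonumber\\
&+6\int|\partial_Wg|\sqrt{c_-B^-+c_+WA^-}\;dW\;.
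\label{sigma}
\end{align}

Now suppose that the class happens to be a pure wrong-sign muon sample, responding only to $\nu_\mu$, although the analysis does not assume so. Then $A^+=0$. Define
$$I=\int(W_0-E)P_{e\mu}R_\mu\,dE\;,\qquad J=\int(W_0-E)P_{\mu\mu}R_\mu\,dE\;.$$
Let $\epsilon=1-E_0/W_0$, and let $\gamma$ be the root mean square of $\partial_Wg$ over the window. We have $B^+(W_0)=24I$, $B^-(W_0)=8J$ and $\int A^-dW=4J$. Both $B^\pm$ are convex and vanish at $E_0$, so
$$\int\sqrt{B^+}\,dW\le\tfrac23\,\epsilon W_0\sqrt{24I}\;,\qquad \int B^-dW\le4\epsilon W_0J\;.$$
By the Cauchy--Schwarz inequality, the last term of Eq.~(\ref{sigma}) is then at most $12\gamma W_0\sqrt{\epsilon J}$. The slope of $m$ with respect to $\delta$ is $24\hat I$, where
$$\hat I=\int(W_0-E)\,(\partial_\delta P_{e\mu}-r\,\partial_\delta P_{\mu\mu})\,R_\mu\,dE\;.$$

Compare this with the conventional count of the same wrong-sign muons, with a perfectly known detector and $N$ unpolarized $\mu^+$ decays at $W_0$. Its rate is $12I/W_0^2$, so its error is $\sigma^0_\delta=W_0\sqrt{I/(12N)}\,/|\partial_\delta I|$. Our error $\sigma_\delta=\sigma/(24|\hat I|)$ obeys
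\begin{equation}
\frac{\sigma_\delta}{\sigma^0_\delta}\le\left|\frac{\partial_\delta I}{\hat I}\right|\,\frac1h
\left[\frac12\sqrt{1+h^2}+\frac23\,\epsilon\sqrt{1-h^2}+\gamma\sqrt{\frac{3\epsilon J}{I}}\right].
\label{price}
\end{equation}
The prefactor differs from one by a term of order $r$, except where $\partial_\delta I$ is accidentally small.

For an estimate we evaluate the bracket with the leading vacuum probabilities~\cite{geer00}, taking $s_{13}^2=0.022$ and $s_{23}^2=0.5$. Then $r=s_{13}^2/(c_{13}^2s_{23}^2)$ is constant, and $\gamma=r=0.045$. Let the window run from $0.8$ to $2$ times the energy of the first oscillation maximum, so that $\epsilon=0.6$. The oscillating factor is at least $\frac12$ there, which gives $J/I\le23.3$ for any shape of $R_\mu$. The last term in the bracket is at most $0.29$. Omitting the prefactor, Eq.~(\ref{price}) gives
\begin{equation}
\sigma_\delta/\sigma_\delta^0\ \lesssim\ 1.0\,,\quad 2.4\,,\quad 4.0
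\qquad{\rm for}\qquad h=1\,,\quad0.5\,,\quad0.3\;.
\end{equation}
Matter and solar terms change $\gamma$ and $J/I$, so these numbers are illustrative. Doubling the last term would give $1.3$, $3.0$ and $5.0$.

We conclude that, in this example, the doubled $\nu_e$ flux of a fully polarized beam roughly pays for the control runs. At the natural polarization of about $0.3$~\cite{cervera} the price is substantial.

\section{Questions about real beams and detectors}

\emph{What if the two detectors differ?} Suppose that the near and far responses differ by unknown positive factors that depend on energy and flavor but not on the class. Result~1 survives if $R_e$, $R_\mu$ and $R_\tau$ are linearly independent on a set of positive measure. The near data still fix the plane spanned by $R_e$ and $R_\mu$. Modulo this plane, $F_\alpha\equiv P_{\alpha\tau}R_\tau\equiv P'_{\alpha\tau}R'_\tau$ with $R_\tau\not\equiv0$, and Eq.~(\ref{ratio}) follows. Unknown near--far differences in how events are sorted among the classes are not covered.

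\emph{What if the beam is not ideal?} We have neglected beam divergence, energy spread and radiative corrections, and taken the polarization and the number of decays as known. A real analysis must recompute the weights for the actual fluxes and propagate their errors. It also needs a ring whose energy can be scanned. Spin precession in the ring can supply the reversal of $h$~\cite{blondel}, but a large polarization is hard to obtain.

\section{Final remarks}

With two muon polarizations, a neutrino factory can determine the mixing matrix, the pattern of masses and the CP phase without charge identification and without a model of the cross sections, the energy response, the beam-induced backgrounds or the Earth. With one polarization and one far site it cannot, in general, do so. The attainable resolution in $\delta$ scales as $1/(h\sqrt N)$. We have not simulated a facility, and we do not claim a smaller error in degrees than model-based forecasts. The gain is that the error no longer depends on those models being right, and this supplies a case for muon polarization of the kind asked for in Ref.~\cite{geer00}.

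\begin{thebibliography}{99}
\bibitem{geer00} S.~Geer, \emph{Neutrino Factories: Physics}, FERMILAB-Pub-00/195-T (2000).
\bibitem{geer98} S.~Geer, Phys.\ Rev.\ D {\bf57}, 6989 (1998).
\bibitem{blondel} A.~Blondel, Nucl.\ Instrum.\ Meth.\ A {\bf451}, 131 (2000).
\bibitem{cervera} A.~Cervera et al., Nucl.\ Phys.\ B {\bf579}, 17 (2000), hep-ph/0002108.
\bibitem{hs} P.~Huber and T.~Schwetz, arXiv:0805.2019.
\bibitem{kss} R.~Kitano, J.~Sato and S.~Sugama, arXiv:2407.05807.
\bibitem{dg} P.~B.~Denton and J.~Gehrlein, arXiv:2407.02572.
\bibitem{dolan} S.~Dolan, L.~Pickering, P.~Stowell, C.~Wilkinson and C.~Wret, arXiv:2605.28671.
\bibitem{nuscope} J.~P.~Pinheiro and S.~Urrea, arXiv:2604.20956.
\bibitem{prism} S.~Bhadra et al.\ (nuPRISM), arXiv:1412.3086; DUNE Collaboration, arXiv:2103.13910. Combining fluxes from different stored muon energies has been discussed for nuSTORM; for that facility see arXiv:2203.07545.
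\bibitem{tau} D.~Indumathi and N.~Sinha, Phys.\ Rev.\ D {\bf80}, 113012 (2009); A.~Donini, J.~J.~G\'omez Cadenas and D.~Meloni, JHEP {\bf02}, 095 (2011).
\bibitem{bet} I.~Waudby-Smith and A.~Ramdas, J.\ R.\ Stat.\ Soc.\ B {\bf86}, 1 (2024).
\bibitem{kingman} J.~F.~C.~Kingman, \emph{Poisson Processes} (Oxford University Press, 1993), Chapter 3.
\bibitem{ykt} H.~Yokomakura, K.~Kimura and A.~Takamura, Phys.\ Lett.\ B {\bf544}, 286 (2002).
\end{thebibliography}

\end{document}
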